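\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\DCS}{\mathsf{DCS}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\WSub}{\mathsf{WSub}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
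\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Li}{\mathcal{L}}

\title{The first-order part of the density\\ Carlson--Simpson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density Carlson--Simpson theorem says that every set of words of positive upper density over a finite alphabet contains all the words generated by some ordered $\omega$-variable word. It is the density form of the Ordered Variable Word theorem, which Patey showed to be $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$.

We prove that the density theorem, for all alphabets and all densities at once, is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$, and over each higher level of the induction and bounding hierarchies. The same follows for the density Halpern--L\"auchli theorem. The proof combines a forcing whose reservoirs are dense sets of words with a proof of the finite density theorem in $\RCA_0$.
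\bigskip

\textbf{MSC classes} Primary: 03B30, 03F30. Secondary: 05D10.
\end{abstract}

\section{Introduction}

In 2014, Dodos, Kanellopoulos and Tyros~\cite{DKT} obtained a density form of the variable word theorem of Carlson and Simpson~\cite{CS}. Let $A$ be a finite nonempty alphabet. An \emph{ordered $\omega$-variable word} is an infinite word $W$ over $A\sqcup\{x_0,x_1,\dots\}$ in which every $x_i$ occurs, and all occurrences of $x_i$ precede those of $x_{i+1}$. For $u\in A^n$, the word $W[u]$ is the part of $W$ before the first $x_n$, with $u(i)$ substituted for $x_i$. For a set of words $D$, put $\dens_n(D)=|D\cap A^n|/|A|^n$. The set $D$ has \emph{positive upper density} if for some rational $\delta>0$ there are infinitely many $n$ with $\dens_n(D)\ge\delta$.

\begin{theorem}[Dodos, Kanellopoulos and Tyros~\cite{DKT}]\label{thm:dcs}
If $D\subseteq A^{<\omega}$ has positive upper density, then there is an ordered $\omega$-variable word $W$ such that $W[u]\in D$ for all $u\in A^{<\omega}$.
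\end{theorem}

We write $\DCS$ for this statement, the \emph{density Carlson--Simpson theorem}. The Ordered Variable Word theorem $\OVW^0$ asks only that, given a finite coloring of $A^{<\omega}$, the conclusion hold for some color class. Besides $\OVW^0$, the density theorem contains the density Hales--Jewett theorem of Furstenberg and Katznelson~\cite{FK}, and hence Szemer\'edi's theorem in all dimensions.

The logical strength of the coloring theorem has received much attention. Miller and Solomon~\cite{MS} showed that $\WKL_0$ does not prove it. Le Hou\'erou and Patey~\cite{LP24} showed that it is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$, and Liu and Patey~\cite{LiuP} proved a weakly low basis theorem for it. By formalizing the latter, Patey determined its first-order part.

\begin{theorem}[Patey~\cite{Patey}]\label{thm:patey}
Every $\Pi^1_1$ theorem of $\RCA_0+\OVW^0$ is a theorem of $\RCA_0+\BSig_2$.
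\end{theorem}

We show that the density theorem has the same first-order part. Below, $\COH$ is the cohesiveness principle.

\begin{maintheorem}\label{thm:main}
$\RCA_0+\DCS$ is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$. More generally, if $\Gamma$ is $\BSig_n$ or $\ISig_n$ with $n\ge2$, then $\WKL_0+\COH+\DCS+\Gamma$ is $\Pi^1_1$-conservative over $\RCA_0+\Gamma$.
\end{maintheorem}

Here $\DCS$ is a single sentence, so both the alphabet and the density may be nonstandard. By Proposition~\ref{prop:implies}, the result includes Theorem~\ref{thm:patey}, and the base theory $\BSig_2$ cannot be weakened. The proof also extends the basis theorem of Liu and Patey.

\begin{theorem}\label{thm:low}
Let $P$ have PA degree over $Y'$. Every $Y$-computable instance of $\DCS$ has a solution $W$ with $(W\oplus Y)'\le_T P$.
\end{theorem}

Two things prevent a direct use of the method of~\cite{LiuP,Patey}. First, its reservoirs are infinite variable words, and $D$ may lose all its density when such a reservoir is thinned. We use sets of positive density as reservoirs instead. Second, the finite theorem on which $\DCS$ rests has to be available in the base theory. This is supplied by the following result, whose combinatorial content is~\cite[Theorem B]{DKT}.

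\begin{theorem}[$\RCA_0$]\label{thm:finite}
For all $k,m\ge1$ and rational $\delta>0$ there is $N$ with the following property. If $|A|=k$ and $\dens_n(D)\ge\delta$ for at least $N$ values of $n$, then there is an ordered $m$-variable word $v$ such that $v[u]\in D$ for all $u\in A^{\le m}$.
\end{theorem}

The proof in~\cite{DKT} gives bounds of Ackermann type in $k$, so it is not available in $\RCA_0$. Shelah~\cite{Sh26} has recently announced a primitive recursive bound for the density Hales--Jewett theorem. We do not use that result, since we need the larger Carlson--Simpson configuration, and provability rather than a bound. Section~\ref{sec:finite} derives Theorem~\ref{thm:finite} from the Graham--Rothschild theorem.

\subsection{Coloring theorems and tree theorems}

\begin{proposition}\label{prop:implies}
$\RCA_0+\DCS$ proves $\BSig_2$ and $\OVW^0$.
\end{proposition}
\begin{proof}
Given $f:\NN\to\ell$, let $D$ consist of the nonempty words $s$ over $\ell$ with $s(0)=f(|s|)$. It has density $1/\ell$ at every positive level. If $W$ is a solution, then all the words $W[u]$ begin with the same letter, so their lengths form an infinite $f$-homogeneous set. This proves the infinite pigeonhole principle, which is equivalent to $\BSig_2$ by Hirst~\cite{Hirst}. By that principle, every finite coloring of $A^{<\omega}$ has a color which is a most frequent one at infinitely many levels. Apply $\DCS$ to its class.
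\end{proof}

The density Halpern--L\"auchli theorem $\mathsf{DHL}$ of Dodos, Kanellopoulos and Karagiannis~\cite{DKK} concerns the level product $\bigcup_n b_1^n\times\dots\times b_q^n$ of finitely many homogeneous trees $b_i^{<\omega}$. It says that every subset of positive upper density contains the level product of infinite strong subtrees with a common level set.

\begin{corollary}
$\RCA_0+\mathsf{DHL}$ is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$.
\end{corollary}
\begin{proof}
The usual deduction of $\mathsf{DHL}$ from $\DCS$ works in $\RCA_0$. Identify the level product with $A^{<\omega}$ for $A=b_1\times\dots\times b_q$, and take a solution $W$. The $q$ projections of $\{W[u]:u\in A^{<\omega}\}$ are strong subtrees whose level product is that set.
\end{proof}

\section{Prerequisites}

We refer to Simpson~\cite{Simpson} for $\RCA_0$ and $\WKL_0$, and follow the notation of~\cite{Patey} where possible. Throughout, $\Gamma$ is $\BSig_n$ or $\ISig_n$ for some $n\ge2$.

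\subsection{Models of arithmetic}

An \emph{$\omega$-extension} of $\M=(M,S)$ adds sets but no numbers. We write $M[G]$ for the structure whose sets are the $\Delta^0_1(G)$-definable subsets of $M$. Such a structure is \emph{topped} by $G$.

\begin{lemma}[Folklore]\label{lem:jump}
Let $\N=(M,S)\models\RCA_0+\Gamma$. If $G\subseteq M$ and its jump $G'$ are $\Delta^0_2$-definable in $\N$, then $M[G]\models\RCA_0+\Gamma$.
\end{lemma}
\begin{proof}
By $\BSig_2$, every initial segment of $G$ is coded. So every $\Sigma^0_1(G)$ relation reduces to $G'$, and is $\Delta^0_2$ in $\N$. Hence for $n\ge2$, every $\Sigma^0_n(G)$ relation is $\Sigma^0_n$ in $\N$.
\end{proof}

\subsection{Compactness and cohesiveness}

An infinite set $C$ is \emph{cohesive} for a sequence of sets $(X_a)$ if for each $a$, one of $C\cap X_a$ and $C\setminus X_a$ is finite. The principle $\COH$ says that such a set always exists. It can then be found inside any given infinite set.

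The next result is due to H\'ajek~\cite{Hajek} for $\WKL$. For $\COH$ it is due to Cholak, Jockusch and Slaman~\cite{CJS} when $\Gamma=\ISig_2$, to Chong, Slaman and Yang~\cite{CSY} when $\Gamma=\BSig_2$, and to Belanger~\cite{Belanger} in general.

\begin{proposition}\label{prop:known}
Let $\M$ be a countable topped model of $\RCA_0+\Gamma$. Every instance of $\WKL$ or $\COH$ in $\M$ has a solution in a topped $\omega$-extension satisfying $\RCA_0+\Gamma$. Consequently, $\M$ has an $\omega$-extension satisfying $\WKL_0+\COH+\Gamma$.
\end{proposition}

We use three standard facts about $\WKL_0$, from \cite[Sections IV.1, VIII.2 and IX.2]{Simpson}.
\begin{itemize}
\item It proves that $[0,1]^\NN$ is compact, and that nonemptiness of a closed subset is uniformly $\Pi^0_1$.
\item It proves that every set belongs to a countable coded Turing ideal.
\item It is $\Pi^1_1$-conservative over $\RCA_0$ (Harrington's theorem).
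\end{itemize}

\subsection{Variable words}

Let $A=\{0,\dots,k-1\}$. An \emph{$m$-variable word} is a finite word $v$ over $A\sqcup\{x_0,\dots,x_{m-1}\}$ in which all $m$ variables occur, with their first occurrences in increasing order. We allow $m=0$. It is \emph{ordered} if all occurrences of $x_i$ precede those of $x_{i+1}$. A \emph{line} is a $1$-variable word, and its variable is written $\star$.

If $u$ is a variable word with $|u|\le m$, then $v[u]$ is obtained by substituting $u(i)$ for $x_i$ and, when $|u|<m$, cutting before the first $x_{|u|}$. We have $(v[u])[s]=v[u[s]]$, and $v[u]$ is ordered if $v$ and $u$ are. Put
\[
\WSub^=(v)=v[A^m],\qquad \WSub^*(v)=v[A^{<m}],\qquad \WSub(v)=v[A^{\le m}].
\]
For an infinite word, $\WSub^*(W)=W[A^{<\omega}]$. In a concatenation $vu$, the variables of $u$ are renumbered to follow those of $v$, unless we say otherwise.

The following theorem of Graham and Rothschild~\cite{GR} holds in $\RCA_0$, with a primitive recursive bound, by Shelah's proof~\cite{Sh88}; see \cite[Section 2.3]{LP26}.

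\begin{theorem}[$\RCA_0$]\label{thm:GR}
For all $k,\ell$ and $m\le q$ there is $n$ with the following property. For every $\ell$-coloring of the $m$-variable words of length $n$, there is a $q$-variable word $V$ of length $n$ such that $V[v]$ has the same color for all $m$-variable words $v$ of length $q$.
\end{theorem}

\section{Conservation theorem}\label{sec:conservation}

In this section we assume Theorem~\ref{thm:finite} and prove the following proposition.

\begin{proposition}\label{prop:step}
Let $\N=(M,S)\models\WKL_0+\COH+\BSig_2$. Let $Y\in S$, and let $D\in S$ be an instance of $\DCS$. There is an ordered $M$-variable word $W$ with $\WSub^*(W)\subseteq D$ such that $W$ and $(W\oplus Y)'$ are $\Delta^0_2$-definable in $\N$.
\end{proposition}

The main theorem follows from it in the usual way.

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Let $M[Y]$ be a countable model of $\RCA_0+\Gamma$ containing an instance $D$ of $\DCS$. Extend it to $\N\models\WKL_0+\COH+\Gamma$ by Proposition~\ref{prop:known}, and let $W$ be given by Proposition~\ref{prop:step}. By Lemma~\ref{lem:jump}, $M[W\oplus Y]$ satisfies $\RCA_0+\Gamma$. It is a topped $\omega$-extension of $M[Y]$ containing a solution to $D$.

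Alternate such extensions with those for $\WKL$ and $\COH$, so that every instance is eventually treated. The union of the chain satisfies $\WKL_0+\COH+\DCS+\Gamma$. Now if $\varphi$ is arithmetical and $\RCA_0+\Gamma$ does not prove $\forall X\varphi(X)$, then some countable $M[Y]$ satisfies $\RCA_0+\Gamma+\neg\varphi(Y)$. The formula $\neg\varphi(Y)$ remains true in this union.
\end{proof}

We now work in $\N$. Fix $Q=\bigoplus_aX_a$ coding a Turing ideal $\I$ which contains $Y\oplus D$. Fix a set $C$, cohesive for $(X_a)$, such that $\dens_n(D)$ is bounded below by a positive rational for $n\in C$.

Call a set of numbers $L\in\I$ \emph{$t$-large} if $L+t$ contains all but finitely many elements of $C$. We shall use two facts, in which finiteness is meant in the sense of $\N$.
\begin{itemize}
\item[(U1)] If finitely many members of $\I$ cover a $t$-large set, then one of them is $t$-large. This follows from the infinite pigeonhole principle and cohesiveness.
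\item[(U2)] Finitely many $t$-large sets have an infinite intersection. This follows from $\BSig_2$.
\end{itemize}

\subsection{Notion of forcing}

For a set of words $X$ and an ordered variable word $v$, let
\[
X/v=\{w: sw\in X\text{ for all }s\in\WSub^=(v)\}.
\]
Note that
\begin{equation}\label{eq:concat}
X/(vu)=(X/v)/u,\qquad \WSub^*(vu)=\WSub^*(v)\cup\WSub^=(v)\,\WSub^*(u).
\end{equation}

\begin{definition}
A \emph{condition} is a pair $(v,X)$, where $v$ is a finite ordered variable word and $X\in\I$, such that
\begin{itemize}
\item $\WSub^*(v)\subseteq D$ and $X\subseteq D/v$;
\item $\{n:\dens_n(X)\ge\delta\}$ is $|v|$-large for some rational $\delta>0$.
\end{itemize}
An \emph{extension} of $(v,X)$ is a condition $(vu,Z)$ with $\WSub^*(u)\subseteq X$ and $Z\subseteq X/u$.
\end{definition}

The empty word together with $D$ is a condition. Extension is transitive by~\eqref{eq:concat}. A predicate $\varphi$ of finite variable words is \emph{monotone} if it passes from each word to its end extensions.

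\begin{definition}
A condition $(v,X)$ \emph{forces} a monotone predicate $\varphi$ if $\varphi(v)$ holds. It \emph{forces} $\neg\varphi$ if $\varphi(vu)$ fails for every ordered $u$ with $\WSub(u)\subseteq X$. In either case it \emph{decides} $\varphi$.
\end{definition}

\subsection{Deciding formulas simultaneously}

As in~\cite{Patey}, we count how many predicates hold, and use the finite pigeonhole principle to find a scale at which further thinning does not lower this count. Here the scale is the density of the reservoir.

\begin{lemma}\label{lem:decide}
Let $(\varphi_e)_{e<r}$ be uniformly $Y$-computable monotone predicates. Every condition $(v,X)$ has an extension which decides all of them.
\end{lemma}
\begin{proof}
In this proof, large means $|v|$-large. Choose $\delta_0>0$ such that $K=\{n:\dens_n(X)\ge\delta_0\}$ is large, and put $\delta_{t+1}=\delta_t^2/4$.

Let $U_n$ be the finite set of ordered variable words $u$ of length $n$ with $\WSub^*(u)\subseteq X$. It includes $A^n$. Let $\rho(u)$ be the number of $e<r$ such that $\varphi_e(vu)$ holds. For nonempty $Z\subseteq A^n$, and for $n\in K$, define
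\begin{align*}
\rho(Z)&=\max\{\rho(u):u\in U_n,\ \WSub^=(u)\subseteq Z\},\\
g_n(t)&=\min\{\rho(Z):Z\subseteq X\cap A^n,\ \dens_n(Z)\ge\delta_t\}.
\end{align*}
These are computable from $X\oplus Y$. The function $g_n$ is nonincreasing with values in $\{0,\dots,r\}$, so $g_n(t)=g_n(t+1)$ for some $t\le r$. By (U1), there are $t,\beta\le r$ such that
\[
L=\{n\in K:g_n(t)=g_n(t+1)=\beta\}
\]
is large. Put $\alpha=\delta_t$. For $n\in L$, let $Z_n$ be the first set attaining the minimum $g_n(t)$. Then $Z=\bigcup_{n\in L}Z_n$ belongs to $\I$.

We claim that for some $n\in L$, the set
\[
L_n=\{l\in L:l>n,\ \dens_l(Z\cap Z_nA^{l-n})\ge\alpha^2/2\}
\]
is large. Otherwise every $L\setminus L_n$ is large. By (U2) and $\Sigma^0_1$-induction, there are then $n_1<\dots<n_p$ in $L$, with $p>2/\alpha$, such that $n_j\notin L_{n_i}$ whenever $i<j$. For a uniformly random word of length $n_p$, let $T$ count the $i$ such that it has a prefix in $Z_{n_i}$. Then $\EE\, T(T-1)\le p^2\alpha^2/2$. But $\EE T\ge p\alpha$, so convexity gives $\EE\, T(T-1)\ge p\alpha(p\alpha-1)>p^2\alpha^2/2$. This proves the claim.

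Fix such an $n$, and let $l\in L_n$. For a proportion at least $\alpha^2/4$ of the words $w\in A^{l-n}$, the set $\{s\in Z_n:sw\in Z\}$ has density at least $\alpha^2/4=\delta_{t+1}$. Since $g_n(t+1)=\beta$, each such $w$ lies in $Z/u$ for some $u\in U_n$ with $\rho(u)\ge\beta$. So one such $u$ satisfies
\[
\dens_{l-n}(Z/u)\ge\alpha^2/(4|U_n|).
\]
By (U1), a single $u$ works for a large set of $l$. Thus $(vu,Z/u)$ is a condition extending $(v,X)$.

Suppose that $u'$ is ordered and $\WSub(u')\subseteq Z/u$. Put $l=|uu'|$. Then $l\in L$, $uu'\in U_l$ and $\WSub^=(uu')\subseteq Z_l$. Hence $\rho(uu')\le\beta\le\rho(u)$. By monotonicity, $vuu'$ satisfies exactly the same predicates $\varphi_e$ as $vu$. So $(vu,Z/u)$ decides all of them.
\end{proof}

Let $\psi_p$ be the monotone predicate saying that some variable has its first occurrence at a position $\ge p$.

\begin{lemma}\label{lem:progress}
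A condition which decides $\psi_p$ forces $\psi_p$.
\end{lemma}
\begin{proof}
If $(v,X)$ is a condition, then $X\setminus A^{<p}$ has positive upper density. By Theorem~\ref{thm:finite}, it contains $\WSub(u)$ for some line $u$. Then $\psi_p(vu)$ holds, so $(v,X)$ does not force $\neg\psi_p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

Let $\varphi_e(w)$ say that the computation $\Phi_e^{w\oplus Y}(e)$ halts within $|w|$ steps. Code a condition $(v,X_a)$ by a number $\langle v,a,\delta,b\rangle$, where $b\ge|v|$ and $\dens_{l-|v|}(X_a)\ge\delta>0$ for all $l\in C$ above $b$. Being a code, extending and deciding are then $\Pi^0_1(Q\oplus C)$ properties.

For a code $p$, let $\operatorname{next}(p)$ be the least code $q>p$ of an extension which forces $\psi_p$ and decides $\varphi_e$ for all $e<p$. It exists by Lemmas~\ref{lem:decide} and~\ref{lem:progress} and the $\Pi^0_1$ least number principle. The graph of $\operatorname{next}$ is $\Delta^0_2(Q\oplus C)$, so its restriction to each bounded square is coded.

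Fix a code $p_0$, and let $O$ be the set of codes reached from it by an $M$-finite iteration of $\operatorname{next}$. The set $O\cap[0,b]$ can be read off the graph restricted to $[0,b]^2$. Thus $O$ is $\Delta^0_2(Q\oplus C)$, and its initial segments are coded. It has no largest element, so it is unbounded. By $\Pi^0_1$-induction along finite iterations, later members of $O$ extend earlier ones.

Let $W$ be the union of the words $v$ of the conditions in $O$. It is $\Delta^0_2(Q\oplus C)$, and new variables appear in it at unboundedly many positions. Let $(v,X)$ be coded in $O$. Cutting $W$ just before a new variable shows that $W$ has arbitrarily long prefixes $vu$ with $\WSub(u)\subseteq X$. Therefore, if $(v,X)$ decides $\varphi_e$, then
\[
e\in(W\oplus Y)'\iff\varphi_e(v).
\]
Every $\varphi_e$ is decided along $O$, so $(W\oplus Y)'$ is $\Delta^0_2(Q\oplus C)$. By Lemma~\ref{lem:jump}, $\Sigma^0_1(W)$-induction holds, and so $x_i$ occurs in $W$ for every $i\in M$. Finally, $\WSub^*(W)\subseteq D$ by the definition of a condition. \qed

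\begin{proof}[Proof of Theorem~\ref{thm:low}]
Run the construction in the standard model. By the low basis theorem, we may take $Q'\le_TY'$. By Jockusch and Stephan~\cite{JS}, we may then choose the cohesive set with $(Q\oplus C)'\le_TP$. The construction gives $(W\oplus Y)'\le_T(Q\oplus C)'$.
\end{proof}

\section{The finite density theorem}\label{sec:finite}

Theorem~\ref{thm:finite} is arithmetical, since $D$ may be taken finite. By Harrington's theorem, it suffices to prove it in $\WKL_0$, and we work in that theory throughout this section. All expectations below reduce to finite sums. Bounded $\Sigma^0_1$-comprehension decides the signs of finitely many reals, so we may condition freely. Conditional probabilities on null events are set to $0$.

Shelah's proof of the Hales--Jewett theorem~\cite{Sh88} shrinks the alphabet by making two letters indistinguishable. The next proposition allows us to do this without losing density.

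Fix $k\ge2$, $r\ge1$ and a rational $\varepsilon>0$. The law of a random coloring $\chi:A^{\le1}\to r$ is \emph{good} if there is a function $\Theta\ge0$ of $\chi$ such that
\begin{itemize}
\item $\Theta=0$ whenever $\chi(0)\ne\chi(1)$;
\item $|\EE[(\Theta-1)\one_E]|<\varepsilon$ for every event $E$ determined by a single value $\chi(s)$.
\end{itemize}
The function $\Theta$ can be taken rational, and the good laws form an effectively open set.

\begin{proposition}\label{prop:merge}
For all $k,r,\varepsilon$ there is $n$ such that, for every random coloring $\chi:A^{\le n}\to r$, there is a line $\lambda$ of length $n$ for which the law of $s\mapsto\chi(\lambda[s])$ is good.
\end{proposition}

By compactness, this property of $n$ is $\Sigma^0_1$. So the proposition provides a function $G(k,r,\varepsilon)$ giving such an $n$. We first deduce Theorem~\ref{thm:finite} from it.

\subsection{Reduction to Proposition~\ref{prop:merge}}

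\begin{lemma}\label{lem:events}
There is a function $n=n(k,m,\delta)$ with the following property. Let $(E_s)_{s\in A^{\le n}}$ be events of probability at least $\delta$ in a finite space with rational masses. Then $\bigcap_{s\in\WSub(v)}E_s$ has positive probability for some ordered $m$-variable word $v$ of length at most $n$.
\end{lemma}
\begin{proof}
The function is defined by primitive recursion from $G$, and the property is verified by $\Pi^0_1$-induction on $k$.

For $k=1$, take $n=\lceil m/\delta\rceil$. Some point of positive mass lies in $m+1$ of the events, say at the levels $l_0<\dots<l_m$. Take $v=0^{l_0}x_0^{l_1-l_0}\cdots x_{m-1}^{l_m-l_{m-1}}$.

For $k\ge2$, put $q=n(k-1,m,\delta/2)$ and $\varepsilon=\delta/(4q)$. Let $t_0=0$, and for $1\le i\le q$ let
\[
n_i=G\bigl(k,\,2^{|A^{\le t_{i-1}}|\cdot|A^{\le q}|},\,\varepsilon\bigr),\qquad t_i=t_{i-1}+n_i.
\]
Take $n=t_q$. We choose lines $\lambda_q,\dots,\lambda_1$ of lengths $n_q,\dots,n_1$, in this order, and change the measure after each choice. Write
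\[
V_i=\lambda_{i+1}\cdots\lambda_q,\qquad S_i=A^{<t_i}\cup A^{t_i}\,\WSub(V_i).
\]
We maintain a measure $\PP_i$ with $\PP_i(E_s)\ge\delta-2(q-i)\varepsilon$ for all $s\in S_i$. The original measure serves as $\PP_q$.

Given $V_i$ and $\PP_i$, define a random coloring $\chi$ of $A^{\le n_i}$. If $|y|=n_i$, then $\chi(y)$ records which of the events $E_{pyw}$ occur, for $p\in A^{t_{i-1}}$ and $w\in\WSub(V_i)$. If $|y|<n_i$, it does so for the events $E_{py}$ with $p\in A^{t_{i-1}}$, and $E_p$ with $p\in A^{<t_{i-1}}$.

Proposition~\ref{prop:merge} gives a line $\lambda_i$ and a rational weight $\Theta$. Let $\PP_{i-1}$ have density $\Theta/\EE\Theta$ with respect to $\PP_i$. We have $S_{i-1}\subseteq S_i$, and each $E_s$ with $s\in S_{i-1}$ is determined by the color of a single word of $\WSub(\lambda_i)$. Hence
\[
\PP_{i-1}(E_s)\ge\frac{\PP_i(E_s)-\varepsilon}{1+\varepsilon}\ge\PP_i(E_s)-2\varepsilon.
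\]
Moreover, $E_{p\lambda_i[0]w}$ and $E_{p\lambda_i[1]w}$ coincide almost surely for $\PP_{i-1}$, and hence for all the later measures.

Under $\PP_0$, the events $E_{V_0[s]}$, for $s\in A^{\le q}$, have probability at least $\delta/2$. They are almost surely unchanged when a letter $0$ of $s$ is replaced by $1$. The induction hypothesis, for the alphabet $\{1,\dots,k-1\}$, gives an ordered $m$-variable word $u$. Then $v=V_0[u]$ works for the alphabet $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $n=n(k,m,\delta/2)$. Choose $K$ with $(1+k/K)^n-1\le\delta^2/4$, and put $N=(n+1)K$. Split $N$ levels at which $D$ has density at least $\delta$ into consecutive groups $L_0<\dots<L_n$ of size $K$. Choose $l_i\in L_i$ uniformly and independently. Let $V$ be the random word of length $l_n$ with $x_i$ at position $l_i$ for $i<n$, and independent uniform letters elsewhere.

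Let $s\in A^p$ with $p\le n$. Given $l_p$, the law of $V[s]$ has density
\[
f(w)=\prod_{i<p}\frac kK\,\bigl|\{l\in L_i:w(l)=s(i)\}\bigr|
\]
with respect to the uniform measure on $A^{l_p}$. The factors are independent, with mean $1$ and variance at most $k/K$. So $\EE|f-1|\le\delta/2$, and $\PP(V[s]\in D)\ge\delta/2$. Lemma~\ref{lem:events} gives an ordered $m$-variable word $u$, and a value of $V$, with $\WSub(V[u])\subseteq D$.
\end{proof}

\subsection{Stationary systems}

We turn to Proposition~\ref{prop:merge}. Following Furstenberg and Katznelson~\cite{FK}, we pass to stationary processes. A \emph{process} is a sequence of random maps $X_n$ from $A^{\le n}$ to a fixed finite set, each given by its law. It is \emph{stationary} if, for every $m$-variable word $v$ of length $n$, ordered or not, the map $s\mapsto X_n(v[s])$ has the law of $X_m$.

\begin{lemma}\label{lem:stationary}
If Proposition~\ref{prop:merge} fails for $k,r,\varepsilon$, then there is a stationary process $\chi$ with values in $r$ such that the law of $\chi_1$ is not good.
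\end{lemma}
\begin{proof}
Fix $q\ge1$, and take a counterexample on $A^{\le n}$ with $n$ large. For $m\le q$, color each $m$-variable word $v$ of length $n$ by an approximation, to within $1/(2q)$ in total variation, of the law of $s\mapsto\chi(v[s])$. By $q+1$ applications of Theorem~\ref{thm:GR}, some $q$-variable word $V$ is homogeneous for all these colorings.

For each $m\le q$, choose an $m$-variable word $v_m$ of length $q$, and take the law induced by $V[v_m]$. These laws satisfy the stationarity equations in lengths at most $q$ to within $1/q$, and the law for $m=1$ is not good. These conditions are closed and become stronger as $q$ grows. Compactness gives the process.
\end{proof}

Fix a stationary process $\chi$ with values in $r$. We must show that the law of $\chi_1$ is good. We use an energy increment argument, as in~\cite{Tao,Austin}. The usual hypergraph regularity lemma is of no use here, since it needs Ackermann-type bounds~\cite{MoSh}. Instead, we let the partition of a face depend on the labels of \emph{all} smaller faces, including those which are not its subfaces. This is in the spirit of cylinder partitions~\cite{DLR,GSW}.

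Put $d=k-1$, $B=\{1,\dots,d\}$, $\kappa=2^d$ and $H(t)=2^{2^t}$. By adding unused colors, we may assume that
\begin{equation}\label{eq:large}
r>1/\varepsilon,\qquad r\ge40\kappa,\qquad t^{9\kappa d}\le2^t\ \text{ for all }t\ge r.
\end{equation}
A \emph{face} is a subset $e\subseteq B$. For a word $w$, let $\pi_ew$ be obtained by changing every letter outside $e$ to $0$.

\begin{definition}
Let $r_0,\dots,r_d$ satisfy $r_d=r$ and $r_{l-1}\ge H(r_l)$. An \emph{address of height $l$} is a family $c=(c_e)_{|e|<l}$ with $c_e<r_{|e|}$.

A \emph{system} with \emph{sizes} $r_0,\dots,r_d$ is a stationary process $X$ whose value at a word $w$ consists of a color $\chi(w)$ and of \emph{labels} $g_e^c(w)<r_{|e|}$, one for each face $e$ and each address $c$ of height $|e|$. The colors must have the law of the given process. In $X_n$, almost surely, all $w,w'\in A^n$ must satisfy
\[
g^c_B(w)=\chi(w),\qquad\text{and}\qquad g^c_e(w)=g^c_e(w')\ \text{ if }\pi_ew=\pi_ew'.
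\]
\end{definition}

The address of $w\in A^n$ in $X_n$ is defined by recursion on $|e|$:
\[
c_e(w)=g_e^{c_{<|e|}(w)}(w),\qquad\text{where }c_{<l}(w)=(c_{e'}(w))_{|e'|<l}.
\]
By stationarity, its law depends neither on $w$ nor on $n$. Let $p_e(\xi\mid c)$ be the probability that $c_e(w)=\xi$ given $c_{<|e|}(w)=c$. We abbreviate $p_e(c_e(w)\mid c_{<|e|}(w))$ to $p_e(w)$. The \emph{energy} at level $i$ is
\[
\En_i=\sum_{|e|=i}\ \sum_{\xi<r_i}\EE\bigl[p_e(\xi\mid c_{<i}(w))^2\bigr]\in[0,\kappa].
\]
For a line $\lambda$ of length $n$, define the weights
\[
\theta_e(\lambda)=\frac{\one[c_e(\lambda[0])=c_e(\lambda[1])]}{p_e(\lambda[0])+r_{|e|}^{-3}},
\qquad
\Theta_i(\lambda)=\prod_{1\in e,\ |e|\le i}\theta_e(\lambda).
\]
Thus $\Theta_{-1}=\Theta_0=1$. If $1\notin e$, then $\pi_e\lambda[0]=\pi_e\lambda[1]$. By induction on $l$, it follows that
\begin{equation}\label{eq:same}
\Theta_{l-1}(\lambda)>0\ \Longrightarrow\ c_{<l}(\lambda[0])=c_{<l}(\lambda[1]).
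\end{equation}

\begin{definition}
For $j\in A$, the \emph{$j$-slice} of $X_{n+1}$ is its restriction to $A^{\le n}\cup A^nj$. Level $i$ is \emph{balanced} if
\[
\bigl|\EE[\phi\cdot(\Theta_i(\lambda)-1)]\bigr|\le1/r_i
\]
for every $n$, every line $\lambda$ of length $n+1$ ending in $\star$, every $j\in A$, and every $\{-1,1\}$-valued function $\phi$ of the $j$-slice.
\end{definition}

Equivalently, the conditional expectation of $\Theta_i(\lambda)$ given any slice is within $1/r_i$ of $1$ in $L^1$. Level $0$ is always balanced.

\begin{lemma}[Increment]\label{lem:increment}
Let $i$ be the least unbalanced level of a system. There is a system with sizes $H(r_0),\dots,H(r_{i-1}),r_i,\dots,r_d$ whose energies satisfy $\En'_i\ge\En_i+1/H(r_i)$, and $\En'_l\ge\En_l$ for all $l>i$.
\end{lemma}

The important feature is that the new size at level $l$ does not depend on the much larger sizes at lower levels. This keeps the iteration primitive recursive.

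\begin{proof}[Proof of Proposition~\ref{prop:merge} from Lemma~\ref{lem:increment}]
Consider finite sequences with entries in $\{1,\dots,d\}$. For such a sequence, let $T_l$ be the number of entries greater than $l$, and put $r_l=H^{(d-l+T_l)}(r)$, where the exponent denotes iteration. Let $a_l$ be the number of entries equal to $l$ that have no larger entry after them.

Call the sequence \emph{admissible} if each of its initial segments satisfies $a_l\le\kappa H(r_l)$ for all $l$. An admissible sequence has $T_d=0$ and
\[
T_{l-1}\le T_l+(T_l+1)\,\kappa\,H^{(d-l+T_l+1)}(r).
\]
So its length $T_0$ is bounded by a primitive recursive function of $k$ and $r$.

Call the sequence \emph{realized} if some system with sizes $(r_l)$ has $\En_l\ge a_l/H(r_l)$ for all $l$. The systems with given sizes form an effectively closed set of laws, relative to $\chi$. The energies are sums of terms $x^2/y$ with $0\le x\le y$, so they are Lipschitz functions of the law. Hence being realized is $\Pi^0_1$.

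The empty sequence is realized, by setting the labels of all proper faces to $0$. By bounded $\Pi^0_1$-comprehension, there is a longest sequence which is admissible and realized. Take a system realizing it. If this system had a least unbalanced level $i$, then by Lemma~\ref{lem:increment} the sequence extended by $i$ would be realized. It would also be admissible, since energies are at most $\kappa$. So all levels are balanced.

Apply this to level $d$ and the line $\star$. Since $c_B=\chi$ and $1/r<\varepsilon$, the weight $\EE[\Theta_d(\star)\mid\chi_1]$ shows that the law of $\chi_1$ is good. We conclude by Lemma~\ref{lem:stationary}.
\end{proof}

\subsection{A sampling lemma}

The new labels in Lemma~\ref{lem:increment} will first be found on a grid $[N]^B$. To carry them over to arbitrary words, we replace them by rules which read boundedly many values of the old system. The method is that of choosing best responses from a sample, as in Goldreich, Goldwasser and Ron~\cite{GGR}.

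For $y\in[N]^B$, let $y_e$ be its restriction to $e$. Given $z^0=y$ and $z^1,\dots,z^K\in[N]^B$, and given $\iota:B\to\{0,\dots,K\}$, define the point $y^\iota$ by $y^\iota_a=z_a^{\iota(a)}$. Put $e(\iota)=\iota^{-1}(0)$, the set of coordinates taken from $y$.

\begin{lemma}\label{lem:sampling}
Let $\mathcal D$ be a family of faces closed under subsets. Let $S$ and $S_e$, for $e\in\mathcal D$, be finite nonempty sets, and let $\eta>0$. There is $K$ such that for every $\Phi:S\times\prod_eS_e\to[-1,1]$ there are $S_e$-valued functions $\rho_e$ with the following property.

Let $F:[N]^B\to S$ and $h_e:[N]^e\to S_e$ be arbitrary, for any $N\ge1$. Choose $y,z^1,\dots,z^K$ independently and uniformly, and put $\hat h_e=\rho_e\bigl((F(y^\iota))_{e(\iota)\subseteq e}\bigr)$. Then
\[
\EE\,\Phi\bigl(F(y),(\hat h_e)_e\bigr)\ge\EE\,\Phi\bigl(F(y),(h_e(y_e))_e\bigr)-\eta.
\]
\end{lemma}
\begin{proof}
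By approximation, we may take $\Phi$ rational. We use induction on $|\mathcal D|$, the empty case being trivial. The number $K$ and the rules are defined by primitive recursion, so the induction is on a $\Pi^0_1$ statement.

Let $e$ be maximal in $\mathcal D$, and take $K_0\ge(4|S_e|/\eta)^2$ samples. Let $y^{(q)}$ agree with $y$ on $e$ and with $z^q$ off $e$. Let $h^*$ be the least $\xi\in S_e$ maximizing
\[
\frac1{K_0}\sum_{q=1}^{K_0}\Phi\Bigl(F(y^{(q)}),\ \xi,\ \bigl(h_{e'}(y^{(q)}_{e'})\bigr)_{e'\ne e}\Bigr),
\]
where $\xi$ occupies the argument indexed by $e$. Given $y_e$, each of these $|S_e|$ averages is within $K_0^{-1/2}$ of its mean in $L^1$. So using $h^*$ in place of $h_e(y_e)$ lowers $\EE\Phi$ by at most $2|S_e|K_0^{-1/2}\le\eta/2$.

Now regard these samples as fixed. Let $F'(y)$ list $F(y)$ and all the $F(y^{(q)})$. For $e'\ne e$, the value $h_{e'}(y^{(q)}_{e'})$ depends only on $y_{e\cap e'}$, and $e\cap e'\subsetneq e$ by maximality. Append this value to $h_{e\cap e'}$, and call the enlarged functions $h'_{e'}$. Then $h^*$ is a fixed function of the $F(y^{(q)})$ and of the $h'_{e'}(y_{e'})$ with $e'\subsetneq e$. So the new value of $\Phi$ is a fixed function $\Phi'$ of $F'(y)$ and $(h'_{e'}(y_{e'}))_{e'\ne e}$.

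Apply the induction hypothesis to $\mathcal D\setminus\{e\}$, $\Phi'$ and $\eta/2$, with new samples. For $e'\neq e$, let $\hat h_{e'}$ be the original component of $\hat h'_{e'}$. Let $\hat h_e$ be $h^*$ evaluated with $\hat h'$ in place of $h'$. For every $e'\in\mathcal D$, the rule for $\hat h_{e'}$ reads $F$ only at points $y^\iota$ with $e(\iota)\subseteq e'$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:increment}}

Let $n,\lambda,j,\phi$ witness that level $i$ is unbalanced. Put
\[
\tau=r_i^{-3},\qquad\gamma=r_i^{-3\kappa-3},\qquad\zeta=2/r_{i-1}.
\]
By~\eqref{eq:large} and $r_{i-1}\ge H(r_i)$, we have $9k\zeta\le\gamma/2$ and $\gamma^2/16\ge1/H(r_i)$.

\medskip\noindent\textbf{Step 1: a correlation.}
Let $\mathcal G$ be the set of faces of size $i$ containing $1$. For $e\in\mathcal G$, put $\sigma(e)=0$ if $j\in e$, and $\sigma(e)=1$ otherwise. Let $b_e=\lambda[1-\sigma(e)]$, and define
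\[
\bar\theta_e=\frac{p_e(b_e)}{p_e(b_e)+\tau},\qquad
f_{e,\xi}(w)=\one[c_e(w)=\xi]-p_e(\xi\mid c_{<i}(w)).
\]
Wherever $\Theta_{i-1}(\lambda)>0$, \eqref{eq:same} gives
\begin{equation}\label{eq:expand}
\theta_e(\lambda)-\bar\theta_e=\sum_{\xi<r_i}f_{e,\xi}(\lambda[\sigma(e)])\,\frac{\one[c_e(b_e)=\xi]}{p_e(b_e)+\tau}.
\end{equation}
Each $\bar\theta_e$ is a $[0,1]$-valued function of a slice, and $\EE(1-\bar\theta_e)\le r_i\tau$. Since level $i-1$ is balanced,
\[
\Bigl|\EE\Bigl[\phi\cdot\Bigl(\Theta_{i-1}(\lambda)\prod_{e\in\mathcal G}\bar\theta_e-1\Bigr)\Bigr]\Bigr|
\le\kappa r_i\tau+\frac{\kappa+1}{r_{i-1}}\le\frac1{2r_i}.
\]
So $\phi\,\Theta_{i-1}(\lambda)\bigl(\prod_{\mathcal G}\theta_e(\lambda)-\prod_{\mathcal G}\bar\theta_e\bigr)$ has expectation at least $1/(2r_i)$ in absolute value.

Replace the factors one at a time and apply~\eqref{eq:expand}. This gives at most $\kappa r_i$ terms. In each, the factor multiplying $f_{e,\xi}\Theta_{i-1}$ is bounded by $\tau^{-\kappa}$. Hence there are $e\in\mathcal G$, $\xi<r_i$ and a random variable $R$ with $|R|\le1$ such that, writing $f=f_{e,\xi}$ and $\sigma=\sigma(e)$,
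\begin{equation}\label{eq:corr}
\EE\bigl[f(\lambda[\sigma])\,\Theta_{i-1}(\lambda)\,R\bigr]\ge\gamma.
\end{equation}
Wherever $\Theta_{i-1}(\lambda)>0$, the variable $R$ is a fixed function of the common address $c=c_{<i}(\lambda[0])$ and of the following \emph{inputs}:
\begin{equation}\label{eq:inputs}
\phi,\qquad g^c_e(\lambda[1-\sigma]),\qquad g^c_{e'}(\lambda[0])\text{ and }g^c_{e'}(\lambda[1])\ \text{ for }e'\in\mathcal G\setminus\{e\}.
\end{equation}
The face $e$ is fixed from now on.

\medskip\noindent\textbf{Step 2: a grid of lines.}
Let $N$ be large; Steps 3 and 6 say how large. For $y\in[N]^B$, let $o_y$ consist of $d$ blocks of length $N$, where block $a$ has the letter $a$ at place $y_a$ and $0$ elsewhere. Obtain a line $\lambda_y$ from $o_y$ as follows.
\begin{itemize}
\item If $j\in e$, replace the zeros in blocks $1$ and $j$ by $\star$.
\item If $j\notin e$, then in block $1$ replace the letter $1$ by $\star$ and the zeros by $j$.
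\end{itemize}
Let $\Lambda_y=\lambda\,\lambda_y\,\star$, with the same variable throughout. It is a line of length $t=n+dN+2$. Put
\[
s_y=\Lambda_y[\sigma],\qquad w_y=\lambda[\sigma]\,o_y\,\sigma.
\]
If $j\in e$ or $j=0$, then $s_y=w_y$. In all cases, $\pi_es_y=\pi_ew_y$.

We work in $X_t$. Apply stationarity to the $(n+1)$-variable word $x_0\cdots x_n\lambda_yx_n$, with $\star$ read as $x_n$. This transports $\lambda,\phi,R$ to $\Lambda_y,\phi_y,R_y$, and~\eqref{eq:corr} becomes
\begin{equation}\label{eq:corr2}
\EE\bigl[f(s_y)\,\Theta_{i-1}(\Lambda_y)\,R_y\bigr]\ge\gamma\qquad\text{for every }y.
\end{equation}
Here $\phi_y$ is a fixed function of the values on $A^{\le n}\cup A^nj\,\lambda_y[j]\,j$.

Fix an outcome of $X_t$, and fix the coordinates of $y$ outside $e$. Then, for each address $c$ of the appropriate height:
\begin{itemize}
\item[(L1)] each of $g^c_{e'}(\Lambda_y[0])$ and $g^c_{e'}(\Lambda_y[1])$ depends on at most $|e'|$ coordinates of $y_e$;
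\item[(L2)] each input~\eqref{eq:inputs} of $R_y$ depends on at most $i-1$ coordinates of $y_e$.
\end{itemize}
To check this, we list the coordinates of $y$ on which the relevant words can depend.
\begin{center}
\begin{tabular}{l|l|l}
 & case $j\in e$ & case $j\notin e$\\ \hline
$\pi_{e'}\lambda_y[0]$ & $e'$ & $e'\setminus\{1\}$, and also $1$ if $j\in e'$\\
$\pi_{e'}\lambda_y[1]$ & $e'\setminus\{1\}$, and also $j$ if $1\in e'$, $j\ne1$ & $e'$, and also $1$ if $j\in e'$\\
$\lambda_y[j]$ & $B\setminus\{j\}$ & $B\setminus\{1\}$
\end{tabular}
\end{center}
Intersecting each entry with $e$ gives (L1) and (L2). The resulting sets of coordinates do not depend on the outcome.

\medskip\noindent\textbf{Step 3: the weights preserve the law of the address.}
Let $\F$ be the $\sigma$-slice of $X_t$. It includes the values at all the words $s_y$ and $w_y$. Let $y$ be uniform and independent of $X_t$. For an address $c$ of height $l\le i$, define
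\begin{align*}
\mu(c)&=\PP\bigl(c_{<l}(w_y)=c\mid\F,y_e\bigr),\\
\nu(c)&=\EE\bigl[\one[c_{<l}(s_y)=c]\,\Theta_{l-1}(\Lambda_y)\mid\F,y_e\bigr].
\end{align*}
We claim that for large $N$ and each $l\le i$,
\begin{equation}\label{eq:munu}
\EE\sum_{c\text{ of height }l}|\mu(c)-\nu(c)|\le\zeta.
\end{equation}
The levels below $i$ are balanced, so removing $\Theta_{l-1}$ from the definition of $\nu$ changes the left side by at most $1/r_{i-1}$. It remains to replace $s_y$ by $w_y$ when $j\notin e\cup\{0\}$.

Put $I(w)=\one[c_{<l}(w)=c]$, and let $y\ne y'$ differ only in coordinate $j$. Take one word from $\{s_y,w_y\}$ and one from $\{s_{y'},w_{y'}\}$. At each position where they differ, they read $(0,j)$ or $(j,0)$, and both patterns occur in block $j$. So they are $v[0j]$ and $v[j0]$, in some order, for a $2$-variable word $v$. By stationarity, the product of their $I$-values has the same expectation for all four choices. Thus $I(s_y)-I(w_y)$ and $I(s_{y'})-I(w_{y'})$ are orthogonal.

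The average of $I(s_y)-I(w_y)$ over $y_j$ therefore has $L^2$-norm at most $N^{-1/2}$. Since $j\notin e$, and the number of addresses does not depend on $N$, this proves~\eqref{eq:munu}.

Write $C_l=c_{<l}(w_y)$. Call $(\F,y)$ \emph{typical} if
\[
\tfrac12\mu(C_l)\le\nu(C_l)\le2\mu(C_l)\ \ (l\le i),\qquad
\mu(C_i)\ge\zeta r_l^{-\kappa}\mu(C_l)\ \ (l<i).
\]
Given $(\F,y_e)$, the address $C_l$ has law $\mu$. By~\eqref{eq:munu}, each condition of the first kind fails with probability at most $2\zeta$. An address of height $l$ has at most $r_l^\kappa$ extensions of height $i$, so each condition of the second kind fails with probability at most $\zeta$. Hence $(\F,y)$ is typical with probability at least $1-3k\zeta$.

\medskip\noindent\textbf{Step 4: selecting a line, one level at a time.}
A \emph{candidate} consists of three independently chosen parts:
\begin{itemize}
\item a copy of $X_t$, sampled from its conditional law given $\F$;
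\item a uniform $z\in[N]^{B\setminus e}$;
\item independent uniform numbers $U_0,\dots,U_{i-1}\in(0,1]$.
\end{itemize}
Write $y^*=(y_e,z)$. For $l<i$, the candidate \emph{passes test $l$ at $y$} if, in its copy of $X_t$,
\[
c_{e'}(s_{y^*})=c_{e'}(w_y)\ \text{ for all }|e'|=l,\qquad\text{and}\qquad
U_l\le r_l^{-3\kappa}\prod_{1\in e',\ |e'|=l}\theta_{e'}(\Lambda_{y^*}).
\]
The last threshold is at most $1$. So, given $(\F,y)$, a candidate passes all the tests below $l$ with probability $\nu(C_l)\prod_{l'<l}r_{l'}^{-3\kappa}$. If $(\F,y)$ is typical, a candidate that has passed these tests passes the remaining ones with probability at least
\begin{equation}\label{eq:pass}
\tfrac14\,\zeta\,r_l^{-\kappa}\,r_l^{-3\kappa d}\ge r_l^{-5\kappa d}.
\end{equation}
This bound does not involve the sizes below level $l$.

Put $J_l=r_l^{6\kappa d}$ for $l<i$, and $J_i=1$. Draw a list $\Li_0$ of $J_0$ candidates, conditionally independent given $\F$, and independent of $y$. Let $\Li_{l+1}(y)$ consist of the first $J_{l+1}$ members of $\Li_l(y)$ which pass test $l$ at $y$, or of all of them if there are fewer. Each $\Li_l(y)$ is an initial segment of the sequence of candidates passing the tests below $l$. Let $\Psi(y)$ be the value $R_{y^*}$ of the member of $\Li_i(y)$, and let $\Psi(y)=0$ if that list is empty.

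Suppose that $\Li_i(y)$ is empty, and take the largest $l<i$ with $|\Li_l(y)|=J_l$. No later list was truncated, so none of these $J_l$ candidates passes all the tests. For typical $(\F,y)$ and a given $l$, this has probability at most $(1-r_l^{-5\kappa d})^{J_l}\le\zeta$, by~\eqref{eq:pass}. So $\Li_i(y)$ is empty with probability at most $4k\zeta$.

For $c$ of height $i$, define $\bar R(c)\in[-1,1]$ by
\[
\nu(c)\bar R(c)=\EE\bigl[\one[c_{<i}(s_y)=c]\,\Theta_{i-1}(\Lambda_y)\,R_y\mid\F,y_e\bigr],
\]
with $\bar R(c)=0$ if $\nu(c)=0$. Given $(\F,y)$, and given that some candidate passes all the tests, the first such candidate has expected value $\bar R(C_i)$. Its value is $\Psi(y)$ unless $\Li_i(y)$ is empty. Therefore
\[
\EE[f(w_y)\Psi(y)]\ge\EE[f(w_y)\bar R(C_i)]-8k\zeta.
\]
Put $f^c=\one[g^c_e(w_y)=\xi]-p_e(\xi\mid c)$, which depends only on $c$, $\F$ and $y_e$. We have $f(w_y)=f^{C_i}$. Since $\pi_es_y=\pi_ew_y$, we also have $f(s_y)=f^{c_{<i}(s_y)}$. By~\eqref{eq:munu} and~\eqref{eq:corr2},
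\[
\EE[f(w_y)\bar R(C_i)]=\EE\sum_c\mu(c)f^c\bar R(c)\ge\EE\sum_c\nu(c)f^c\bar R(c)-\zeta\ge\gamma-\zeta.
\]
Hence
\begin{equation}\label{eq:psi}
\EE[f(w_y)\Psi(y)]\ge\gamma-9k\zeta\ge\gamma/2.
\end{equation}
The numbers $U_l$ are compared with only finitely many possible thresholds. We fix their values, for all the candidates, so that~\eqref{eq:psi} still holds.

\medskip\noindent\textbf{Step 5: recording the selection in labels.}
For $|e'|<i$, a new label will be a pair $(g^c_{e'},h^{c'}_{e'})$. Here $c'$ is a new address, $c$ is its old part, and $h^{c'}_{e'}$ is a random function of $y_{e'}$. We define the labels by recursion on $l=|e'|$, so that the new address $c'_{<l}(y)$ determines the indices of the members of $\Li_l(y)$ by a nonrandom rule.

Let $c'$ be a new address of height $l<i$. Read off its old part $c$ and its list of at most $J_l$ candidates. For each listed candidate, record the values
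\[
g^c_{e''}(\Lambda_{y^*}[0]),\quad g^c_{e''}(\Lambda_{y^*}[1])\qquad(|e''|=l)
\]
in its copy of $X_t$. If $l=i-1$, record also the inputs of $R_{y^*}$, for each of the at most $r_l^\kappa$ old addresses of height $i$ extending $c$. By (L1) and (L2), each recorded item is a function of $y_{e'}$ for some fixed face $e'$ of size $l$. Store it in $h^{c'}_{e'}$.

By~\eqref{eq:same}, for a member of $\Li_l(y)$, both $\Lambda_{y^*}[0]$ and $\Lambda_{y^*}[1]$ have the address $C_l$ at height $l$. So the recorded items, together with $C_{l+1}$, decide whether it passes test $l$. Thus $c'_{<l+1}(y)$ determines $\Li_{l+1}(y)$, and the recursion continues. At the last level it also determines $\Psi(y)$. That is, $\Psi(y)=\psi(c'_{<i}(y))$ for a nonrandom function $\psi$ with values in $[-1,1]$.

The indices of the candidates are not stored, since the lower address determines them. At level $l$ we record at most $5\kappa r_l^\kappa J_l$ items, each with at most $r_l$ values. By~\eqref{eq:large}, a new label takes at most
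\[
r_l^{\,1+5\kappa r_l^\kappa J_l}\le H(r_l)
\]
values. We code it by a number below $H(r_l)$, and decode unused numbers arbitrarily.

\medskip\noindent\textbf{Step 6: the new system.}
Let $h_{e'}$ be the table $(h^{c'}_{e'})_{c'}$. It ranges over a finite set which does not depend on $N$. The product $f\cdot\psi(c'_{<i})$ is a fixed function $\Phi$ of the old value $X_t(w_y)$ and of the tables $h_{e'}(y_{e'})$, for $|e'|<i$.

Apply Lemma~\ref{lem:sampling} with $\eta=\gamma/8$ and $F(y)=X_t(w_y)$, for each outcome of $\F$ and of the candidates. The number $K$ does not depend on $N$, so we may assume $dK/N\le\gamma/8$. By~\eqref{eq:psi}, we can fix $y,z^1,\dots,z^K$, with $y_a\ne z^q_a$ for all $a\in B$ and $q\ge1$, such that
\begin{equation}\label{eq:final}
\EE\,\Phi\bigl(X_t(w_y),(\hat h_{e'})_{e'}\bigr)\ge\gamma/4.
\end{equation}

Define $X'_m$ from $X_{t+m}$ as follows. At $u\in A^{\le m}$, the color and the old labels are those of $X_{t+m}(w_yu)$. For $|e'|<i$, the additional labels are given by the table
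\[
\hat h_{e'}(u)=\rho_{e'}\Bigl(\bigl(X_{t+m}(w_{y^\iota}\,\pi_{e(\iota)}u)\bigr)_{e(\iota)\subseteq e'}\Bigr),
\]
which depends only on $\pi_{e'}u$. For $|e'|\ge i$, the label at a new address is the old label at its old part.

We check that $X'$ is stationary. For $a\in B$, let $q_a$ be the position in $w_y$ of place $y_a$ of block $a$. At position $q_a$, the word $w_{y^\iota}$ has the letter $a$ if $a\in e(\iota)$, and $0$ otherwise. Let $v$ be an $m'$-variable word of length $m$. Form the $(t+m')$-variable word $\tilde v$ from $x_0\cdots x_{t-1}v$ by replacing each letter $a\in B$ of $v$ with $x_{q_a}$. Then, for every $\iota$ and every $u\in A^{\le m'}$,
\[
\tilde v[w_{y^\iota}\,\pi_{e(\iota)}u]=w_{y^\iota}\,\pi_{e(\iota)}(v[u]).
\]
So the stationarity of $X$ under $\tilde v$ gives that of $X'$ under $v$. Thus $X'$ is a system with the required sizes.

It remains to compare the energies. At each height, the old address is a function of the new one, and the entries for faces of size at least $i$ are unchanged. By Pythagoras' theorem for conditional expectations, no term of $\En_l$ decreases for $l\ge i$. The term of $\En_i$ indexed by $(e,\xi)$ increases by
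\[
\EE\bigl[\EE[f\mid c'_{<i}]^2\bigr]\ge\bigl(\EE[f\,\psi(c'_{<i})]\bigr)^2\ge\gamma^2/16\ge1/H(r_i),
\]
where we used~\eqref{eq:final}. This proves Lemma~\ref{lem:increment}, and with it Theorem~\ref{thm:finite} and Main Theorem~\ref{thm:main}. \qed

\section{Open questions}

By Main Theorem~\ref{thm:main}, no $\Pi^1_1$ sentence separates $\DCS$ from $\OVW^0$. We have not shown that any other sentence does.

\begin{question}
Does $\OVW^0$ imply $\DCS$ over $\RCA_0$? Is every $\omega$-model of $\RCA_0+\OVW^0$ a model of $\DCS$?
\end{question}

The proof that $\DCS$ implies $\BSig_2$ uses arbitrarily small densities.

\begin{question}
What is the first-order part of $\DCS$ restricted to two letters and to sets of density at least $1/2$ at every level?
\end{question}

\end{document}
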